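\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\grH}{\mathfrak{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tp}{{}^t}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inv}{^{-1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\begin{center}
{\Large\textbf{A Counting Proof of the Additive Symmetry\\[0.1cm]
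for Siegel Theta Functions}}\\[0.6cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract.}\
Heim and Murase proved that the Siegel theta functions on $O(2,m+2)$ have
the same image under two families of Hecke operators. We show that this
identity holds term by term, because an integral $2\times2$ matrix and its
transpose have the same elementary divisors. The argument also gives the
symmetry of Heegner divisors and of their Green functions.

\section{Introduction}

\subsection{The main results}

Fix $m\ge0$ and a positive definite even integral symmetric $m\times m$
matrix $S$. We equip $V=\R^{m+4}$ with the quadratic form
\[
 q(\lambda)=x_1x_4+x_2x_3-\tfrac12S[\mu]
 \qquad\bigl(\lambda=(x_1,x_2,\mu,x_3,x_4),\ \mu\in\R^m\bigr),
\]
whose signature is $(2,m+2)$, and write $L^*$ for the dual of the lattice
$L=\Z^{m+4}$. A positive definite plane $v\subset V$ splits each vector
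orthogonally as $\lambda=\lambda_v+\lambda_v^{\perp}$ with $\lambda_v\in v$.
Such planes are parametrized by the domain
\[
 \cD=\{Z=(z,w,z')\in\grH\times\C^m\times\grH\mid
 2\,\Im(z)\Im(z')>S[\Im(w)]\}.
\]
The plane $v_Z$ belonging to $Z$ is spanned by the real and imaginary parts of
\[
 \widetilde Z=\bigl(\tfrac12S[w]-zz',\,z,\,w,\,z',\,1\bigr).
\]
The \emph{Siegel theta function} (\cite{Si}) of a class $\alpha\in L^*/L$ is
\[
 \Theta_\alpha(\tau,Z)=\sum_{\lambda\in\alpha+L}
 \e\bigl(\tau q(\lambda_{v_Z})+\overline{\tau}q(\lambda_{v_Z}^{\perp})\bigr)
 \qquad(\tau\in\grH,\ Z\in\cD).
\]
For an integer $n\ge1$, let
\[
 \cH_n=\left\{A=\mat{a&b\\0&d}\in\M_2(\Z)\;\middle|\;
 a,d>0,\ ad=n,\ 0\le b<d\right\},
\]
and attach to $A\in\cH_n$ and $Z\in\cD$ the two points
\[
 Z_A\up=\left(\frac{az+b}{d},\frac{\sqrt n}{d}w,z'\right),\qquad
 Z_A\down=\left(z,\frac{\sqrt n}{d}w,\frac{az'+b}{d}\right).
\]
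They lie in $\cD$, since both sides of the defining inequality get multiplied
by $a/d$. Our aim is an elementary proof of the following
\emph{additive symmetry}, which is the main theorem of Heim and Murase
(\cite{HeMu1}, Theorems 1 and 3.1).

\begin{thm}\label{th:main}
For all $\alpha\in L^*/L$, $n\ge1$, $\tau\in\grH$ and $Z\in\cD$,
\[
 \sum_{A\in\cH_n}\Theta_\alpha(\tau,Z_A\up)
 =\sum_{A\in\cH_n}\Theta_\alpha(\tau,Z_A\down).
\]
\end{thm}

Symmetries of this kind go back to Heim (\cite{H}). Heim and Murase used
them to characterize the Maass space (\cite{HeMu2}) and, in a multiplicative
form, holomorphic Borcherds lifts (\cite{HeMu4}). Their proof of Theorem
\ref{th:main} is the only one known to us for general $m$. It reduces to
prime $n=p$ and expands $\Theta_\alpha$, by a formula of Borcherds
(\cite{Bo}, Theorem 5.2), into generalized theta functions of signature
$(1,m+1)$ indexed by $\Z^2$. These are then compared in three cases,
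according to the index modulo $p$, and the last case uses a further Poisson
summation. For $m=0$, Hecke relations of this type also appear in physics, in
connection with the triality of the Narain lattice sum
(\cite{BCKVZ}, Appendix C).

We work with the defining series instead. Each side of Theorem \ref{th:main}
is the sum of one and the same Gaussian over finitely many shifted lattices,
and we check that every vector occurs equally often on the two sides. All $n$
are treated at once. No transformation formula for theta functions is needed,
and the only analytic input is absolute convergence.

Because the shape of the summand is irrelevant, the count applies to Heegner
divisors too. A symmetry for them was anticipated in a remark in
\cite{HeMu1}, \textbf{1.1}. The part about Green functions below is
Corollary 3 of that paper, obtained here without theta integrals. The precise
statements are in Section 3.

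\begin{cor}\label{cor:div}
Heegner divisors and their automorphic Green functions satisfy the additive
symmetry.
\end{cor}

\noindent
\textbf{Remark.}\quad
The ingredients of the proof are classical. They are the model of two
hyperbolic planes as $2\times2$ matrices, the description of sublattices by
$\cH_n$ (\cite{Se}, Chapter VII, \S5), and the transposition argument, often
called Gelfand's trick, which shows that the Hecke ring of the modular group
is commutative (\cite{Sh}, \textbf{3.1} and \textbf{3.2}). What we add is the
observation that they suffice for Theorem \ref{th:main}. In a similar spirit,
Zwegers (\cite{Zw}) derives identities for definite theta series from
isometries and decompositions of lattices.

\bigskip

\noindent
\textbf{Remark.}\quad
Heim and Murase (\cite{HeMu3}) have treated the analogous symmetry of
Borcherds lifts on Hilbert modular groups, where the Witt index is $1$, by
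an analytic and by an arithmetic method. We have not been able to compare the
latter with the argument given here.

\subsection{The organization of the paper}

Section 2 introduces matrix coordinates on $V$ and states the counting result,
Proposition \ref{prop:count}. Taking it for granted, we obtain Corollary
\ref{cor:div} in Section 3. The proposition and Theorem \ref{th:main} are
proved in Section 4, which can be read directly after Section 2. Section 5
works out the case of a prime.

\subsection{Notation}

We write $\grH$ for the upper half plane, $\tp X$ for the transpose of $X$,
and $\M_2(R)$ for the $2\times2$ matrices over a ring $R$. Vectors are columns,
even when displayed as rows. Further, $S[x]=\tp xSx$ and
$\e(x)=\exp(2\pi ix)$, and $Q(\lambda,\lambda')=
q(\lambda+\lambda')-q(\lambda)-q(\lambda')$. Linear maps and bilinear forms
on $V$ are extended $\C$-linearly to $V\otimes\C$. The class $\alpha$ and the
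integer $n$ are fixed from now on.

\section{Matrix coordinates and the symmetry}

We identify $V$ with $\M_2(\R)\times\R^m$ by
\[
 (x_1,x_2,\mu,x_3,x_4)\longleftrightarrow(X,\mu),\qquad
 X=\mat{-x_1&x_2\\x_3&x_4}.
\]
Then $L^*=\M_2(\Z)\times S\inv\Z^m$. For a suitable $\alpha_0\in S\inv\Z^m$
we therefore have
\begin{equation}\label{eq:model}
 q(X,\mu)=-\det X-\tfrac12S[\mu],\qquad
 \alpha+L=\M_2(\Z)\times(\alpha_0+\Z^m),
\end{equation}
while
\[
 \widetilde Z=\left(\mat{zz'-\frac12S[w]&z\\z'&1},\,w\right).
\]
For $A\in\cH_n$ the matrix $A/\sqrt n$ has determinant $1$, so
\[
 g_A\up(X,\mu)=\left(\frac{AX}{\sqrt n},\,\mu\right),\qquad
 g_A\down(X,\mu)=\left(\frac{X\,\tp A}{\sqrt n},\,\mu\right)
\]
are isometries of $(V,q)$. They are the images of $A/\sqrt n$ under the two
embeddings of $\SL_2$ considered in \cite{HeMu1}.

\begin{lemma}\label{lem:move}
We have $g_A\up v_Z=v_{Z_A\up}$ and $g_A\down v_Z=v_{Z_A\down}$.
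\end{lemma}

\begin{proof}
Since $S[\sqrt n\,w/d]=(a/d)S[w]$,
\[
 g_A\up\widetilde Z
 =\left(\frac1{\sqrt n}\mat{(az+b)z'-\frac a2S[w]&az+b\\dz'&d},\,w\right)
 =\frac d{\sqrt n}\,\widetilde{Z_A\up}.
\]
Taking real and imaginary parts gives the first equality. The second follows
by transposing, which interchanges $z$ with $z'$ and $g_A\up$ with $g_A\down$.
\end{proof}

For $\lambda\in V$, define the multiplicities
\[
 \nu\up(\lambda)=\#\{A\in\cH_n\mid g_A\up\lambda\in\alpha+L\},\qquad
 \nu\down(\lambda)=\#\{A\in\cH_n\mid g_A\down\lambda\in\alpha+L\}.
\]

\begin{proposition}\label{prop:count}
For every $\lambda\in V$, we have $\nu\up(\lambda)=\nu\down(\lambda)$.
\end{proposition}

The proof is given in \textbf{4.2}.

\section{Heegner divisors and automorphic Green functions}

Let $r\in q(\alpha)+\Z$ be negative. The two theorems of this section make up
Corollary \ref{cor:div}.

\subsection{Heegner divisors}

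For $q(\lambda)<0$, let $D(\lambda)$ be the divisor
$\{Z\in\cD\mid Q(\lambda,v_Z)=0\}$. The \emph{Heegner divisor} $H(\alpha,r)$
is the locally finite sum of the $D(\lambda)$ over all $\lambda\in\alpha+L$
with $q(\lambda)=r$. Write $H(\alpha,r)_A\up$ and $H(\alpha,r)_A\down$ for its
pullbacks under the automorphisms $Z\mapsto Z_A\up$ and $Z\mapsto Z_A\down$
of $\cD$.

\begin{theorem}\label{th:heegner}
As divisors on $\cD$,
\[
 \sum_{A\in\cH_n}H(\alpha,r)_A\up=\sum_{A\in\cH_n}H(\alpha,r)_A\down.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:move}, the map $Z\mapsto Z_A\up$ pulls $D(g_A\up\lambda)$
back to $D(\lambda)$. Hence the left side is
$\sum_{q(\lambda)=r}\nu\up(\lambda)D(\lambda)$. The right side is the same sum
with $\nu\down$, and Proposition \ref{prop:count} applies.
\end{proof}

\subsection{Automorphic Green functions}

The Green function of $H(\alpha,r)$, due to Bruinier (\cite{Br}) and to Oda
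and Tsuzuki (\cite{OT}), is a series
\[
 \Phi_{\alpha,r}(Z,s)=\sum_{\lambda\in\alpha+L,\ q(\lambda)=r}
 \phi_{r,s}\bigl(q(\lambda_{v_Z})\bigr),
\]
where $\phi_{r,s}$ is a function of one positive variable, expressed by a
hypergeometric series. All we need is that the sum converges absolutely when
$\Re(s)>(m+4)/4$ and $Z$ is not on $H(\alpha,r)$ (\cite{Br}, Chapter 2).

\begin{theorem}
If $\Re(s)>(m+4)/4$ and $Z$ is not on the divisor of Theorem
\ref{th:heegner}, then
\[
 \sum_{A\in\cH_n}\Phi_{\alpha,r}(Z_A\up,s)
 =\sum_{A\in\cH_n}\Phi_{\alpha,r}(Z_A\down,s).
\]
The equality persists under meromorphic continuation in $s$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:move}, the term of $\Phi_{\alpha,r}(Z_A\up,s)$ indexed by
$g_A\up\lambda$ is $\phi_{r,s}(q(\lambda_{v_Z}))$. So the left side is
$\sum_{q(\lambda)=r}\nu\up(\lambda)\,\phi_{r,s}(q(\lambda_{v_Z}))$, and the
right side is the same sum with $\nu\down$. Now use Proposition
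\ref{prop:count}, and the identity theorem for the last assertion.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Reduction}

Fix $\tau$ and $Z$, write $v=v_Z$, and put
\[
 f(\lambda)=\e\bigl(\tau q(\lambda_v)+\overline{\tau}q(\lambda_v^\perp)\bigr)
 \qquad(\lambda\in V).
\]
The form $q(\lambda_v)-q(\lambda_v^\perp)$ is positive definite, so $|f|$ is
a Gaussian and is summable over any shifted lattice. This justifies the
rearrangement below.

If $g$ is an isometry, the components of $g\lambda$ with respect to the plane
$gv$ are $g(\lambda_v)$ and $g(\lambda_v^\perp)$. By Lemma \ref{lem:move},
the term of $\Theta_\alpha(\tau,Z_A\up)$ indexed by $g_A\up\lambda$ is
therefore $f(\lambda)$. Thus
\begin{equation}\label{eq:unfold}
 \sum_{A\in\cH_n}\Theta_\alpha(\tau,Z_A\up)
 =\sum_{A\in\cH_n}\ \sum_{\lambda:\ g_A\up\lambda\in\alpha+L}f(\lambda)
 =\sum_{\lambda}\nu\up(\lambda)f(\lambda),
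\end{equation}
and likewise with $\downarrow$ in place of $\uparrow$. It remains to prove
Proposition \ref{prop:count}.

\subsection{Proof of Proposition \ref{prop:count}}

Write $\lambda=(X/\sqrt n,\mu)$ with $X\in\M_2(\R)$, so that
\[
 g_A\up\lambda=(AX/n,\,\mu),\qquad g_A\down\lambda=(X\,\tp A/n,\,\mu).
\]
By (\ref{eq:model}), both multiplicities vanish unless $\mu\in\alpha_0+\Z^m$.
In that case $\nu\up(\lambda)=N(X)$ and $\nu\down(\lambda)=N(\tp X)$, where
\[
 N(X)=\#\{A\in\cH_n\mid AX\in n\,\M_2(\Z)\}.
\]
The condition $AX\in n\,\M_2(\Z)$ says that $X\Z^2$ is contained in
\[
 nA\inv\Z^2=\Z\mat{d\\0}+\Z\mat{-b\\a}.
\]
As $A$ runs through $\cH_n$, these groups run exactly once through the
subgroups of index $n$ in $\Z^2$. Indeed, such a subgroup is given by its
intersection $d\Z$ with the first axis, its projection $a\Z$ to the second
axis (with $ad=n$), and the class $-b$ modulo $d$ of the first coordinates of
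its elements above $a$. Hence
\begin{equation}\label{eq:N}
 N(X)=\#\{\text{subgroups of index $n$ in $\Z^2$ that contain }X\Z^2\}.
\end{equation}
In particular $N(X)=N(\tp X)=0$ if $X$ is not integral. Also
$N(UXU')=N(X)$ for $U,U'\in\GL_2(\Z)$, because $U'\Z^2=\Z^2$ and $U$ permutes
the subgroups of index $n$.

By the elementary divisor theorem, every $X\in\M_2(\Z)$, singular or not, has
the form $UDU'$ with $U,U'\in\GL_2(\Z)$ and $D$ diagonal. Then
$\tp X=\tp U'\,D\,\tp U$, and so
\[
 N(X)=N(D)=N(\tp X).
\]
This proves Proposition \ref{prop:count}, and with it Theorem \ref{th:main}.
\qed

\section{An example}

Let $n=p$ be a prime and $X\in\M_2(\Z)$. By (\ref{eq:N}), $N(X)$ is the number
of lines through the origin of $\F_p^2$ that contain both columns of $X$
modulo $p$. It equals $p+1$, $1$ or $0$ according as $X$ has rank $0$, $1$ or
$2$ modulo $p$. For a prime, the additive symmetry thus expresses the equality
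of row rank and column rank over $\F_p$. By (\ref{eq:unfold}), the common value
of the two sides of Theorem \ref{th:main} is
\[
 \sum_{\mu\in\alpha_0+\Z^m}\Biggl(\,
 \sum_{\substack{X\in\M_2(\Z)\\ p\,\mid\,\det X}}f\bigl(X/\sqrt p,\mu\bigr)
 +p\sum_{X\in\M_2(\Z)}f\bigl(\sqrt p\,X,\mu\bigr)\Biggr).
\]

\end{document}
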